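\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}

\title[A local proof of stability]{A local proof of stability and H\"older regularity for complex Monge-Amp\`ere equations on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability theorem of Lu, Phung and T\^o for complex Monge-Amp\`ere equations with $L^p$ densities on compact Hermitian manifolds. It rests on Bedford-Taylor theory and on Ko{\l}odziej's theorem in a Euclidean ball. No equation is solved on the manifold, and the metric is never differentiated. The same method gives their stability theorem for normalized solutions, and their H\"older regularity theorem without Demailly's regularization.
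\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Yau's solution of the Calabi conjecture \cite{Yau78}, uniform estimates for complex Monge-Amp\`ere equations have been a basic tool in the construction of canonical metrics. Ko{\l}odziej \cite{Kol96,Kol98} showed that they hold as soon as the density lies in $L^p$, $p>1$.

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and write $\omega_u=\omega+dd^cu$. The equation
\begin{equation}\label{eq:MA}
\omega_u^n=c_f f\omega^n,
\end{equation}
with unknowns $u$ and $c_f>0$, was solved by Tosatti and Weinkove \cite{TW10} for smooth positive $f$, and by Ko{\l}odziej and Nguyen \cite{KN15} for $f\in L^p$. When $\omega$ is not closed, the Bedford-Taylor comparison principle fails on $X$. Its usual substitute is the modified comparison principle of \cite{KN15}, proved by an induction which controls the torsion terms $dd^c\omega$ and $d\omega\wedge d^c\omega$.

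Our purpose is to give a simpler proof of the main theorem of Lu, Phung and T\^o \cite[Theorem 1.1]{LPT21}, whose K\"ahler case is in \cite{GLZ18}.

\begin{theorem}\label{thm:main}
Let $p>1$, and let $0\le f,g\in L^p(X)$ have positive integrals. If $u,v$ are bounded $\omega$-psh functions with
\[
\omega_u^n=e^uf\omega^n,\qquad \omega_v^n=e^vg\omega^n,
\]
then
\[
\sup_X|u-v|\le C\|f-g\|_p^{1/n}.
\]
The constant $C$ depends only on $X,\omega,p$, an upper bound for $\|f\|_p,\|g\|_p$, and a positive lower bound for $\int_Xf^{1/n}\omega^n$, $\int_Xg^{1/n}\omega^n$.
\end{theorem}

The proof in \cite{LPT21} solves auxiliary equations of type \eqref{eq:MA} on $X$. It uses the existence theorem, uniform estimate and modified comparison principle of \cite{KN15}, the bounds for $c_f$ from \cite{KN19}, a Gauduchon metric, and the mixed Monge-Amp\`ere inequality. The simplest later approach we know is that of Guedj and Lu \cite{GL23}, also followed in \cite{DZZ26}. They glue solutions of local Dirichlet problems into a global subsolution and combine it with Skoda's integrability theorem and the domination principle. They derive the latter from the modified comparison principle and the theory of envelopes.

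Of all these ingredients we keep only the Dirichlet problem in one ball. There are two steps.
\begin{itemize}
\item On a very small ball, $\omega$ is close to a flat form. The error made in replacing it by that form is absorbed by the ordinary comparison principle. This proves a local domination principle (Lemma \ref{lem:dom}) with no torsion terms.
\item One application of this lemma, in a ball of fixed size, gives a lower bound for the excess of $\omega_u^n$ over $\omega_v^n$ where $v-u$ is nearly maximal (Proposition \ref{prop:key}). Both the lower bound for the solutions and the stability estimate are special cases.
\end{itemize}
The complete proof consists of Lemma \ref{lem:dom} and Section \ref{sec:main}.

The statement of Lemma \ref{lem:dom} is essentially in \cite[Section 3]{KN15}, and a proof of the domination principle by envelopes is also known (see the references in \cite[Section 2.2]{BLZ26}). Only our proof is offered as new. The perturbation of $(1-\e)v$ by an auxiliary potential comes from \cite{Kol96,GLZ18,LPT21}. Localizing at an extremum with $|z|^2$ and applying Ko{\l}odziej's theorem in a ball is B{\l}ocki's method for the uniform estimate of smooth solutions \cite{Bl11}. For related arguments in the smooth setting, see \cite{GP22,Liu24,GS26}.

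\medskip

Proposition \ref{prop:key} also gives direct proofs of the three applications of Theorem \ref{thm:main} stated in the introduction of \cite{LPT21}.

\begin{coro}\label{cor:const}
Let $f,g$ be as in Theorem \ref{thm:main}, and let $c_f,c_g>0$ be constants for which \eqref{eq:MA} has bounded $\omega$-psh solutions. Then $|c_f-c_g|\le C\|f-g\|_p^{1/n}$, where $C$ depends on the same data as in Theorem \ref{thm:main}.
\end{coro}

\begin{theorem}\label{thm:norm}
Let $0\le f,g\in L^p(X)$, $p>1$, with $f\ge c_0>0$. If $u,v$ are continuous $\omega$-psh functions with $\omega_u^n=f\omega^n$, $\omega_v^n=g\omega^n$ and $\sup_Xu=\sup_Xv=0$, then
\[
\sup_X|u-v|\le C\|f-g\|_p^{1/n},
\]
where $C$ depends only on $X,\omega,p,c_0$ and an upper bound for $\|f\|_p,\|g\|_p$.
\end{theorem}

The earlier proof relies on the estimate of Laplacian mass on collars from \cite{KN19}. We replace it by one logarithmic energy estimate in the manner of Moser \cite{Mos61}.

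\begin{theorem}\label{thm:holder}
Let $0\le f\in L^p(X)$, $p>1$, and $1/p+1/q=1$. Every bounded $\omega$-psh solution of \eqref{eq:MA} is H\"older continuous with any exponent $0<\alpha<2/(nq+1)$.
\end{theorem}

The proofs in \cite{DDGKPZ14,KN19,LPT21} use Demailly's regularization by the flow of the Chern connection \cite{Dem94}. We keep their overall scheme and the Kiselman transform, but apply the transform to suprema over balls, so that no curvature computation is needed. For K\"ahler metrics, the range of exponents has recently been extended to $\alpha<2/(nq)$ in \cite{Hol26}. We do not treat this, nor the results of \cite{LPT21} on big classes and envelopes.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:back} lists the classical facts we use and proves the domination principle. Section \ref{sec:stab} contains the stability results, and Section \ref{sec:holder} the proof of Theorem \ref{thm:holder}.

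\section{Background}\label{sec:back}

Norms are taken with respect to $\omega^n$, and $|E|=\int_E\omega^n$. The letter $C$ denotes constants depending only on the data allowed in the statement being proved. We fix finitely many charts $\{|z|<3\}$, each relatively compact in a larger chart, whose unit balls cover $X$. We also fix $A\ge1$ such that
\[
A^{-1}\omega\le dd^c|z|^2\le A\omega
\]
in each chart.

We work with positive $(1,1)$-currents of the form $\theta+dd^c\varphi$, where $\theta$ is smooth and $\varphi$ is bounded and quasi-psh. Locally such a current is $dd^c$ of a bounded psh function plus a smooth form, so wedge products are defined by expanding and using \cite{BT82}. These products are symmetric, multilinear, positive, and monotone in each factor, as one sees by local convolution; see \cite{DK12,KN15}.

The proof of Theorem \ref{thm:main} uses the following four classical facts, for which \cite{GZ17} is a general reference.

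\begin{enumerate}
\item[(a)] \emph{Comparison principle} \cite[Theorem 4.1]{BT82}. If $U,W$ are bounded psh functions in a ball $B\subset\mathbb C^n$ and $D=\{U<W\}\Subset B$, then $\int_D(dd^cW)^n\le\int_D(dd^cU)^n$.

\item[(b)] \emph{Dirichlet problem} \cite{Kol96,Kol98}. If $B\subset\mathbb C^n$ is the unit ball, $p>1$ and $0\le h\in L^p(B)$, there is a psh function $\rho$ on $B$ with $(dd^c\rho)^n=h\,dV$ and $-C(n,p)\|h\|_{L^p(B)}^{1/n}\le\rho\le0$.

\item[(c)] \emph{Chern-Levine-Nirenberg inequality.} For $u$ bounded and $\omega$-psh on $X$, we have $\int_X\omega_u^n\le C(1+\osc u)^n$. This is the local inequality applied in each chart to the psh function $u-\sup_Xu+A|z|^2$.

\item[(d)] \emph{Compactness} (see \cite[Section 1.1]{GL23}). For $1\le r<\infty$ and $u$ $\omega$-psh on $X$, we have $\|u-\sup_Xu\|_r\le C(X,\omega,r)$.
\end{enumerate}

\begin{lemma}[Domination principle]\label{lem:dom}
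Let $u,w$ be bounded $\omega$-psh functions on an open set $\Omega\subset X$, with $\{u<w\}\Subset\Omega$ and $\omega_w\ge\delta\omega$ for some $\delta>0$. If $\omega_u^n\le\lambda\omega_w^n$ on $\{u<w\}$ for some $0\le\lambda<1$, then $w\le u$.
\end{lemma}

\begin{proof}
Suppose that $M=\sup_\Omega(w-u)>0$, and take a maximizing sequence $x_j$ converging to some $a\in\Omega$. Fix $0<\eta<1$. Choose coordinates centered at $a$ and a ball $B=\{|z|<r\}\Subset\Omega$, with $r^2<M$, on which $\omega\le dd^c|z|^2\le(1+\eta)\omega$. The functions
\[
U=u+(1+\eta)|z|^2,\qquad W=w-M+|z|^2+\eta r^2/2
\]
are psh in $B$, and $W-U=(w-u-M)+\eta(r^2/2-|z|^2)$. Hence $D=\{U<W\}$ is relatively compact in $B$, lies in $\{u<w\}$, and contains $x_j$ for large $j$. An inequality between psh functions which holds almost everywhere holds everywhere, so $|D|>0$.

Put $S=dd^cU$ and $T=dd^cW$. Then $T\ge\omega_w\ge\delta\omega$, and $S=\omega_u+\gamma$ with $0\le\gamma\le3\eta\omega\le(3\eta/\delta)T$. Therefore
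\[
S^n-\omega_u^n\le n\gamma\wedge S^{n-1}\le\frac{3\eta}{\delta}\,nT\wedge S^{n-1}\le\frac{3\eta}{\delta}(S+T)^n.
\]
Applying (a) to the pairs $(2U,U+W)$ and $(U,W)$ gives
\[
\int_D(S+T)^n\le2^n\int_DS^n,\qquad 0<\int_D\omega_w^n\le\int_DT^n\le\int_DS^n<\infty.
\]
It follows that
\[
\Big(1-\frac{3\cdot2^n\eta}{\delta}\Big)\int_DS^n\le\int_D\omega_u^n\le\lambda\int_D\omega_w^n\le\lambda\int_DS^n,
\]
which is impossible when $\eta$ is small.
\end{proof}

\section{Stability of solutions}\label{sec:stab}

\subsection{The main theorem}\label{sec:main}

\begin{prop}\label{prop:key}
Let $u,v$ be bounded $\omega$-psh functions on $X$ and let $0<\e<1$. Set
\[
M=\sup_X\big((1-\e)v-u\big),\qquad E=\{(1-\e)v-u>M-\e\}.
\]
Assume that
\[
\omega_u^n\le\lambda\omega_v^n+h\omega^n\quad\text{on }E,
\]
where $0\le\lambda<(1-\e)^n$ and $0\le h\in L^p(X)$, $p>1$. Then $\e^n\le C\|h\|_p$, where $C$ depends only on $X,\omega,p$.
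\end{prop}

\begin{proof}
Fix $a\in X$. Translating one of our charts, we may assume that $a$ is the center of $B=\{|z|<1\}$. By (b) there is a psh function $\rho$ on $B$ with $(dd^c\rho)^n=2h\omega^n$ and $-C\|h\|_p^{1/n}\le\rho\le0$. On $B$, consider
\[
w=(1-\e)v-M+\rho+\frac{\e}{2A}\Big(\frac12-|z|^2\Big).
\]
Then $\{u<w\}\subset E\cap\{|z|^2<1/2\}$, and
\begin{equation}\label{eq:w}
\omega_w\ge(1-\e)\omega_v+dd^c\rho+\frac\e2\,\omega.
\end{equation}
Thus $\omega_w^n\ge(1-\e)^n\omega_v^n+2h\omega^n$, and so
\begin{equation}\label{eq:strict}
\omega_u^n\le\max\big(\lambda(1-\e)^{-n},\tfrac12\big)\,\omega_w^n\quad\text{on }\{u<w\}.
\end{equation}
Lemma \ref{lem:dom} gives $w(a)\le u(a)$, whence
\[
(1-\e)v(a)-u(a)\le M-\frac{\e}{4A}+C\|h\|_p^{1/n}.
\]
Take the supremum over $a\in X$ to conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Lower bound.} Apply Proposition \ref{prop:key} to $u$ and the zero function, with $\e=1/2$ and $\lambda=0$. Here $E=\{u<\inf u+1/2\}$, so we may take $h=e^{\inf u+1/2}f$. This gives $1\le Ce^{\inf u}\|f\|_p$, that is, $u\ge-C$.

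\emph{Upper bound.} Let $s=\sup u$ and $m=\int_Xf\omega^n$. By H\"older's inequality, $m\ge|X|^{1-n}(\int_Xf^{1/n}\omega^n)^n\ge 1/C$. By H\"older's inequality and (d), $\int_X(s-u)f\omega^n\le C$. Jensen's inequality, (c) and the lower bound now give
\[
m\,e^{s-C/m}\le\int_Xe^uf\omega^n=\int_X\omega_u^n\le C(s+C)^n.
\]
Hence $s\le C$. The same arguments apply to $v$, so $|u|,|v|\le C_0$ for a uniform constant $C_0$.

\emph{Stability.} Suppose that $\mu=\sup_X(v-u)>0$, and put
\[
\e=\frac{\mu}{4C_0+2n+1}<\frac12 .
\]
On the set $E$ of Proposition \ref{prop:key} we have $v-u\ge\mu-(2C_0+1)\e\ge2n\e$, and therefore
\[
\omega_u^n\le e^{u-v}\omega_v^n+e^u|f-g|\omega^n\le e^{-2n\e}\omega_v^n+e^{C_0}|f-g|\omega^n.
\]
Since $e^{-2\e}<1-\e$, the proposition yields $\e^n\le C\|f-g\|_p$. Thus $\mu\le C\|f-g\|_p^{1/n}$. Exchanging $u$ and $v$ finishes the proof.
\end{proof}

\subsection{The Monge-Amp\`ere constant}

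We first recover the uniform estimate of \cite{DK12,KN15}.

\begin{lemma}\label{lem:osc}
If $u$ is bounded and $\omega$-psh with $\omega_u^n=f\omega^n$, where $f\in L^p(X)$ and $p>1$, then $\osc u\le1+C\|f\|_p^{1/(2n)}$, with $C=C(X,\omega,p)$.
\end{lemma}

\begin{proof}
Assume that $\osc u\ge1$, and fix $1<p_1<p$. On $E=\{u<\inf u+1/2\}$ we have $\osc u\le2(\sup u-u)$. Proposition \ref{prop:key}, with $v=0$, $\e=1/2$, $\lambda=0$ and exponent $p_1$, gives $1\le C\|f\mathbf 1_E\|_{p_1}$. By H\"older's inequality and (d),
\[
(\osc u)^{2n}\le C\|(\sup u-u)^{2n}f\|_{p_1}\le C\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:const}]
Let $\omega_u^n=c_ff\omega^n$ and $\omega_v^n=c_gg\omega^n$. By (c) and Lemma \ref{lem:osc}, $c_f\int_Xf\omega^n\le C(1+c_f^{1/2})$. Hence $c_f\le C$, and likewise $c_g\le C$. Suppose that $c_f<c_g$. Since
\[
\omega_u^n\le(c_f/c_g)\,\omega_v^n+c_f|f-g|\omega^n,
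\]
Proposition \ref{prop:key} gives $\e^n\le Cc_f\|f-g\|_p$ whenever $0<\e<1-(c_f/c_g)^{1/n}$. Thus
\[
c_f^{-1/n}-c_g^{-1/n}\le C\|f-g\|_p^{1/n},
\]
and the upper bounds for $c_f,c_g$ give the result.
\end{proof}

\subsection{Normalized solutions}

In this subsection only, we use the mixed Monge-Amp\`ere inequality. For positive currents $T_i$ as in Section \ref{sec:back} and integrable $f_i\ge0$, it states that
\begin{equation}\label{eq:mixed}
T_i^n\ge f_i\omega^n\ \ (1\le i\le n)\quad\Longrightarrow\quad T_1\wedge\dots\wedge T_n\ge(f_1\cdots f_n)^{1/n}\omega^n.
\end{equation}
For closed currents this is in \cite{Din09}. The general case (compare \cite[Lemma 1.9]{Ng16}) follows: for every $\eta>0$ there is locally a closed current between $T_i$ and $T_i+\eta\omega$, and we let $\eta\to0$.

If $\omega_u^n=f\omega^n$ and $\omega_v^n=g\omega^n$, then Proposition \ref{prop:key} remains true under the weaker assumption
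\begin{equation}\label{eq:roots}
f^{1/n}\le(\lambda g)^{1/n}+h^{1/n}\quad\text{on }E.
\end{equation}
Indeed, \eqref{eq:w} and \eqref{eq:mixed} give $\omega_w^n\ge((1-\e)g^{1/n}+(2h)^{1/n})^n\omega^n$, so \eqref{eq:strict} still holds.

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Lemma \ref{lem:osc}, $u$ and $v$ are uniformly bounded. Since $\sup u=\sup v$, it suffices to show that $\osc(u-v)\le C\e$ whenever $L\|f-g\|_p^{1/n}<\e<1/2$, for some uniform constant $L\ge1$. Set
\[
\phi=u-v-\inf_X(u-v),\qquad\psi=\log(1+\phi/\e),\qquad\Lambda=\sup_X\psi.
\]
We must bound $\Lambda$.

\emph{Step 1: $\psi$ is near each of its extreme values on a set of definite volume.} This is the analogue of \cite[Lemma 3.4]{KN19}. Condition \eqref{eq:roots} holds with $\lambda=(1-2\e)^n$ and $h^{1/n}=2\e g^{1/n}\mathbf 1_E+|f-g|^{1/n}$. For fixed $1<p_1<p$ we obtain
\[
\e\le C\|h^{1/n}\|_{np_1}\le C\e|E|^{(1/p_1-1/p)/n}+C\e/L.
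\]
Fixing $L$ large, we get $|E|\ge1/C$. On $E$ we have $\phi\le C\e$, hence $\psi\le C$. Exchanging $u$ and $v$ gives a set $E'$ with $|E'|\ge1/C$ on which $\phi\ge\sup\phi-C\e$, hence $\psi\ge\Lambda-C$.

\emph{Step 2: an energy estimate.} In one of our charts, let $S_j,T_j,\phi_j,\omega_j$ be the convolutions of $\omega_u,\omega_v,\phi,\omega$ with a standard approximate identity. Put
\[
\psi_j=\log(1+\phi_j/\e)\in[0,\Lambda],\qquad\Theta_j=\sum_{k=0}^{n-1}S_j^k\wedge T_j^{n-1-k}.
\]
Let $\chi\ge0$ be a smooth function supported in $\{|z|<2\}$ and equal to $1$ on the unit ball. Since $dd^c\phi_j\wedge\Theta_j=S_j^n-T_j^n$, Stokes' theorem gives
\[
I_j:=\int\chi\,d\psi_j\wedge d^c\psi_j\wedge\Theta_j=\int\chi\,\frac{S_j^n-T_j^n}{\e+\phi_j}-\int\psi_j\,dd^c(\chi\Theta_j).
\]
The convolutions of $u$ and $v$ converge uniformly. Hence the first term on the right tends to $\int\chi(f-g)(\e+\phi)^{-1}\omega^n\le\|f-g\|_1/\e\le C$. As $dS_j=dT_j=d\omega_j$, the form $dd^c(\chi\Theta_j)$ is a sum of products of uniformly bounded forms with $S_j^k\wedge T_j^l$. Its mass is therefore bounded, by the local Chern-Levine-Nirenberg inequality. Thus $I_j\le C(1+\Lambda)$ for large $j$.

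By \eqref{eq:mixed} and $f\ge c_0$, we have $\omega_u\wedge\beta^{n-1}\ge C^{-1}dV$ for every positive form $\beta$ with constant coefficients and $\beta^n=dV$. This inequality is preserved by convolution, and minimizing over $\beta$ at each point gives $S_j^n\ge C^{-1}\omega^n$. Diagonalizing $S_j$ and using $\Theta_j\ge S_j^{n-1}$, we find
\[
|d\psi_j|^2\omega^n\le C\,(\operatorname{tr}_\omega S_j)\;d\psi_j\wedge d^c\psi_j\wedge\Theta_j.
\]
Since $\int\chi\,(\operatorname{tr}_\omega S_j)\,\omega^n\le C$, the Cauchy-Schwarz inequality yields
\[
\int_{\{|z|<1\}}|d\psi_j|\,\omega^n\le C\sqrt{1+\Lambda}.
\]

\emph{Step 3: conclusion.} Apply the Poincar\'e inequality in each unit ball and let $j\to\infty$. As these balls cover the connected manifold $X$, there is a constant $b$ with $\|\psi-b\|_1\le C\sqrt{1+\Lambda}$. Integrating over $E$ and over $E'$ shows that $b$ and $\Lambda-b$ are both at most $C\sqrt{1+\Lambda}$. Hence $\Lambda\le C$.
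\end{proof}

\section{H\"older continuity}\label{sec:holder}

For a bounded $\omega$-psh function $u$ on $X$, set
\[
u_t(x)=\sup_{\dist(x,y)\le t}u(y),\qquad\tau(t)=\sup_X(u_t-u).
\]
Thus $\tau$ is the modulus of continuity of $u$. We enlarge $A$ so that the following holds in each chart, for $|z|<2$ and small $t$: the Euclidean ball of center $z$ and radius $t/A$ lies in the geodesic ball of radius $t$, and vice versa.

\subsection{Regularization}

We use Kiselman's minimum principle \cite{Kis78}. Let $\Omega\subset\mathbb C^n$ be a ball, and let $\Psi(z,\xi)$ be psh on $\Omega\times\{\operatorname{Re}\xi<\xi_0\}$, bounded below and independent of $\operatorname{Im}\xi$. Then $\inf_\xi\Psi(\cdot,\xi)$ is psh on $\Omega$.

The point of the next lemma is that changing the radius by a bounded factor changes the Kiselman transform by $O(c)$. Transforms taken in different charts can then be glued by the usual maximum construction, as in \cite{Dem92}.

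\begin{lemma}\label{lem:reg}
Let $0<r\le c\le1$, with $r$ small in terms of $(X,\omega)$, and set
\[
K=\inf_{0<t<r}\big(u_t+c\log(r/t)\big),
\]
so that $u\le K\le u_r$. There is a bounded $\omega$-psh function $v$ with $|v-K|\le Cc$, where $C$ depends only on $X,\omega$ and an upper bound for $\sup|u|$.
\end{lemma}

\begin{proof}
Work in the $j$-th chart, with $|z|<2$ and $s\in\mathbb C$, $|s|<r$. For $\zeta\in\mathbb C^n$ with $|\zeta|\le1$, let $F_\zeta(z,s)=z+s\zeta$. The coefficients of $\omega$ are Lipschitz, and $|a+b|^2\le(1+r)|a|^2+(1+1/r)|b|^2$. Hence
\[
F_\zeta^*\omega\le(1+C_1r)\,\omega+C_1r^{-1}dd^c|s|^2.
\]
Define
\[
\Phi(z,s)=\sup_{|\zeta|\le1}u(z+s\zeta)+C_1\frac{|s|^2}{r},\qquad K_j(z)=\inf_{0<t<r}\big(\Phi(z,t)+c\log(r/t)\big).
\]
Near any point, choose a quadratic polynomial $Q$ with
\[
(1+C_1r)\omega\le dd^cQ\le(1+2C_1r)\omega.
\]
Then $\Phi+Q$ is an upper semicontinuous supremum of psh functions of $(z,s)$, hence is psh. It depends on $s$ only through $|s|$. Kiselman's principle, applied to $\Phi(z,e^\xi)+Q(z)-c\operatorname{Re}\xi$, shows that $K_j+Q$ is psh. So $K_j$ is $(1+2C_1r)\omega$-psh.

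For $0<t<r$ we have $\Phi(\cdot,t/A)\le u_t+C_1r$ and $u_{t/A}\le\Phi(\cdot,t)$. Therefore
\[
|K_j-K|\le c\log A+C_1r\le C_2c.
\]
Fix smooth functions $-1\le\chi_j\le0$, equal to $0$ for $|z|\le1$ and to $-1$ for $|z|\ge3/2$. Set
\[
\tilde v=\max_j\,(K_j+3C_2c\chi_j),
\]
the maximum being taken at each point over the charts in which $|z|<2$. We have $|\tilde v-K|\le C_2c$. Where $\chi_j=-1$, the $j$-th term is at most $K-2C_2c$ and does not contribute. So $\tilde v$ is locally the maximum of a fixed family of these terms, and it is $(1+C_3c)\omega$-psh. Take $v=\tilde v/(1+C_3c)$.
\end{proof}

\subsection{H\"older regularity of solutions}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We absorb $c_f$ into $f$ and normalize $\sup u=0$, so that $|u|\le C$ by Lemma \ref{lem:osc}. The assumption on $\alpha$ means that $n\alpha<(2-\alpha)/q$, and it implies $\alpha<1$. Fix $1<p_1<p$ such that
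\begin{equation}\label{eq:exponent}
n\alpha<(2-\alpha)(1/p_1-1/p).
\end{equation}
Let $0<\theta\le\theta_0$ and $0<R\le R_0$, where $\theta_0,R_0$ are small, and put
\[
r=\theta R,\qquad c=\theta\tau(R)+R^\alpha.
\]
Then $r\le c<1$. Until $\theta$ is chosen at the end, no constant depends on $\theta$ or $R$.

\emph{Step 1: for some $C_1$, the set $F=\{u_r-u>C_1c\}$ satisfies $|F|\le CR^{2-\alpha}$.} In a chart, let $U=u+A|z|^2$ and $\delta=R/A$. Let $\bar U(z)\ge U(z)$ be the mean of the psh function $U$ over the Euclidean ball $B(z,\delta)$.

Let $|z|<1$ and $\dist(z,y)\le r$. Then $B(z,\delta)$ contains $B(y,(1-A^2\theta)\delta)$, whose complement in it has relative volume at most $2nA^2\theta$. The sub-mean value inequality at $y$ gives
\[
U(y)\le\bar U(z)+2nA^2\theta\osc_{B(z,\delta)}U\le\bar U(z)+C\theta(\tau(R)+R).
\]
Hence $u_r-u\le\bar U-U+Cc$ on the unit ball. Let $\chi\ge0$ be a smooth function supported in $\{|z|<2\}$ and equal to $1$ on the unit ball. Its ball means satisfy $|\bar\chi-\chi|\le C\delta^2$, so
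\[
\int\chi(\bar U-U)\,dV=\int U(\bar\chi-\chi)\,dV\le CR^2.
\]
For $C_1$ large, Chebyshev's inequality gives $|F|\le CR^2/c\le CR^{2-\alpha}$.

\emph{Step 2: $K<u+C_3c$ on $X$ for some $C_3$.} Let $K$ and $v$ be as in Lemma \ref{lem:reg}. Then $|(1-c)v-K|\le C_2c$. Consider $M$ and $E$ from Proposition \ref{prop:key}, with $\e=c$. If $M>(C_1+C_2+1)c$, then on $E$
\[
u_r-u\ge K-u>M-c-C_2c>C_1c,
\]
so $E\subset F$. The proposition, with $\lambda=0$, $h=f\mathbf 1_F$ and exponent $p_1$, then gives
\[
R^{n\alpha}\le c^n\le C\|f\|_p\,|F|^{1/p_1-1/p}\le CR^{(2-\alpha)(1/p_1-1/p)}.
\]
By \eqref{eq:exponent}, this is impossible if $R_0$ is small. Hence $M\le(C_1+C_2+1)c$, and the claim follows.

\emph{Step 3: iteration.} By Step 2, for each $x\in X$ there is $0<t<r$ with
\[
\big(u_t(x)-u(x)\big)+c\log(r/t)<C_3c.
\]
Both terms are nonnegative. So $t>\kappa r$, where $\kappa=e^{-C_3}$, and $u_{\kappa r}(x)-u(x)\le C_3c$. We have proved that
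\[
\tau(\kappa\theta R)\le C_3\theta\,\tau(R)+C_3R^\alpha\qquad(0<R\le R_0).
\]
Since $\alpha<1$, we can now fix $\theta$ so small that $b=\kappa\theta$ satisfies $C_3\theta\le b^\alpha/2$. The numbers $a_k=\tau(b^kR_0)/(b^kR_0)^\alpha$ then obey $a_{k+1}\le a_k/2+C_3b^{-\alpha}$, so they are bounded. As $\tau$ is nondecreasing, $\tau(R)\le CR^\alpha$ for all $R\le R_0$.
\end{proof}

\end{document}
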